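\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Conservation laws of one-dimensional fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the quasi-local conservation laws of identical classical particles on a line with a pair potential. For a smooth repulsive potential with an integrable, non-oscillating tail, they are spanned by particle number, momentum and energy, unless the potential is $g/x^2$ or $g/\sinh^2(\gamma x)$. For analytic potentials and analytic conservation laws, repulsivity is not needed.
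\end{abstract}

\section{Introduction}
Let $U$ be a smooth real function on $(x_0,\infty)$, where $x_0\geq0$. The \emph{fluid} with pair potential $U$ is the family of Hamiltonian systems
\begin{equation}\label{fluid}
H_N=\sum_{j=1}^N\frac{p_j^2}{2}+\sum_{1\le j<l\le N}U(q_l-q_j),\qquad r_j:=q_{j+1}-q_j>x_0,\qquad N\geq1 .
\end{equation}
We call the $r_j$ the gaps, and put $P_N:=p_1+\dots+p_N$. The potential is called \emph{repulsive} if $U'\le0$.

\medskip
\noindent{\bf Standing assumptions:}
\begin{itemize}
\item[(A1)] $U(x)\to+\infty$ as $x\to x_0$.
\item[(A2)] For some $\alpha>1$, $U^{(n)}(x)=O(x^{-\alpha-n})$ as $x\to\infty$, for $0\le n\le4$.
\item[(A3)] For large $x$, the function $U'''$ is either nowhere zero or identically zero.
\end{itemize}
The first keeps the particles in order, the second makes the energy extensive, and the third excludes oscillating tails.

A \emph{conserved quantity} of the fluid is a sequence $F=(F_N)$ of first integrals of~\eqref{fluid}, obtained by summing one density over the particles. The density is of class $C^4$ and \emph{quasi-local}: it may depend on all the particles, but the influence of distant ones tends to zero, at no prescribed rate (see Definitions~\ref{density} and~\ref{conserved}). Examples are $N$, $P_N$ and $H_N$. Some locality has to be required, since for every repulsive potential the limits of the momenta as $t\to+\infty$ are first integrals.

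More conserved quantities exist for the \emph{Calogero potentials}
\begin{equation}\label{cal}
U(x)=\frac{g}{x^2},\qquad U(x)=\frac{g}{\sinh^2(\gamma x)}\qquad(g,\gamma>0,\ x_0=0).
\end{equation}
For these, Moser~\cite{Mo} and Calogero, Marchioro and Ragnisco~\cite{CMR} proved that the eigenvalues of the Hermitian matrix
\begin{equation}\label{lax}
L_{jj}=p_j,\qquad L_{jl}=-L_{lj}=\ii\sqrt{U(q_l-q_j)}\quad(j<l)
\end{equation}
are first integrals. Every other smooth fluid is expected to have only three conservation laws. Hydrodynamic theories in one dimension take the list of conservation laws as their input, and assume it to be complete \cite{Sp1,Sp2}. Spohn~\cite{Sp2} proposes the length of this list as the definition of integrability for extended systems, and points out that for the Calogero fluid the densities cannot be strictly local.

Earlier classifications restrict the form of the integral. Calogero~\cite{Ca} found the potentials admitting a Lax pair of a prescribed shape; for integrals polynomial in the momenta see~\cite{Pe}. Additive integrals of particle systems were studied by Gurevich and Suhov~\cite{GS} and by Gurevich~\cite{Gu1,Gu2}. As far as we know, those results require the many-body expansion of the integral to terminate. Recently, hidden analytic integrals were excluded for harmonically confined rods~\cite{SDM}. In this paper, neither the number of particles in a term nor the dependence on the momenta is restricted.

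The obstruction that we use is read off from the sound waves. Put $W:=U''$ and
\begin{equation}\label{disp}
S(r):=\sum_{m\ge1}m^2\,W(mr),\qquad \Omega(k,r):=2\sum_{m\ge1}W(mr)\,(1-\cos mk).
\end{equation}
Small oscillations of particles with equal gaps $r$ have the frequency $\omega=\pm\sqrt{\Omega}$, which may be imaginary. The subscripts $k,r,p$ will denote partial derivatives. We call a point $(k,r)$ with $0<k<2\pi$ \emph{regular} if $S\,\Omega\,\Omega_k\,\Omega_r\neq0$ there. Near such a point we define
\begin{equation}\label{K}
\sigma:=\frac{S-\omega_k^2}{\omega_r},\qquad \K:=\sigma_r+\omega_{kk}.
\end{equation}
Changing the sign of $\omega$ changes only the sign of $\K$.

\begin{thm}\label{thm1}
Under {\rm(A1)--(A3)} the following are equivalent.
\begin{itemize}
\item[\rm(a)] The fluid has a conserved quantity $F$ such that $F_1(p)$ is not a polynomial of degree at most two.
\item[\rm(b)] $\K=0$ at every regular point.
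\item[\rm(c)] $U$ is a Calogero potential.
\end{itemize}
\end{thm}

The idea of the proof comes from Yang's paper~\cite{Ya} on Hamiltonian perturbations of systems of hydrodynamic type, which continues work of Dubrovin~\cite{Du}. Yang writes the second order part of the equation $\{H,F\}=0$ in the Riemann invariants of the dispersionless limit. He obtains the vanishing of a product, in which one factor depends only on $H$ and the other is linear in the leading term of $F$. If the first factor is nonzero, few conservation laws survive. His argument expands the densities in derivatives, and no such expansion exists under our assumptions. We instead couple a long wave in one Riemann invariant to a wave of finite wave number, and obtain the product~\eqref{product}. Expanding integrals in the amplitude goes back to Zakharov and Schulman~\cite{ZS}. Conditions of the type~(b) were introduced for wave equations by Kamchatnov~\cite{Ka}, under the name of asymptotic integrability.

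Call a state of~\eqref{fluid} a \emph{scattering state} if all its gaps tend to infinity as $t\to+\infty$. The next theorem lists the conserved quantities.

\begin{thm}\label{thm2}
Assume {\rm(A1)--(A3)}, and let $F$ be a conserved quantity.

{\rm Part I}. If $U$ is not a Calogero potential, there are constants $a_0,a_1,a_2$ such that
\begin{equation}\label{three}
F_N=a_0N+a_1P_N+a_2H_N,\qquad N\ge1,
\end{equation}
at all scattering states. This equality holds on the whole phase space if $U$ is repulsive, or if $U$ and the $F_N$ are real-analytic.

{\rm Part II}. If $U$ is a Calogero potential, then each $\tr L^n$ is a conserved quantity, and $F_N=\tr F_1(L)$ for all $N$.
\end{thm}

For a repulsive fluid, the space of conserved quantities therefore has dimension three or infinity. Two questions remain outside the theorem: non-analytic conserved quantities on the bound states of a partly attractive potential, and densities that are merely measurable.

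Section~\ref{s2} contains the definitions and the identities implied by conservation. The two theorems are proved in Section~\ref{s3}. Section~\ref{s4} treats the Riesz and Lennard-Jones fluids.

\section{Preliminaries}\label{s2}
A \emph{configuration} is a sequence $u=(r_j,p_j)_{j\in\mathbb Z}$ whose entries lie in a compact subset of $(x_0,\infty]\times\R$. Infinite gaps are allowed. We write $q_l-q_j=r_j+\dots+r_{l-1}$ for $j<l$, set $U(\infty)=U'(\infty)=0$, and denote the shift by $(\tau u)_j=u_{j+1}$. The equations of motion are
\begin{equation}\label{motion}
\dot r_j=p_{j+1}-p_j,\qquad \dot p_j=\sum_{m\ge1}\bigl(U'(q_{j+m}-q_j)-U'(q_j-q_{j-m})\bigr).
\end{equation}

A function of one or several sequences is \emph{quasi-local} if it is continuous under entrywise convergence whenever the entries are confined to fixed compact sets. By the Stone--Weierstrass theorem, this means that on such sets it is a uniform limit of continuous functions of finitely many entries.

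\begin{dfn}\label{density}
A \emph{density} is a real function $f$ of configurations with the following properties.
\begin{itemize}
\item[\rm(D1)] It is quasi-local, and does not depend on the particles separated from particle $0$ by an infinite gap.
\item[\rm(D2)] For $u$ with entries in compact subsets of $(x_0,\infty)\times\R$, the directional derivatives $d^nf(u)[w_1,\dots,w_n]$, $n\le4$, along bounded sequences exist and are quasi-local functions of $(u,w_1,\dots,w_n)$.
\end{itemize}
\end{dfn}
\noindent For instance, by (A2) the energy $h=p_0^2/2+\sum_{m\ge1}U(q_m-q_0)$ is a density.

We view a state of the particles $1,\dots,N$ as a configuration with $r_0=r_N=\infty$, and put $F_N:=\sum_{j=1}^Nf(\tau^ju)$. By (D1), the sequence $(F_N)$ is \emph{additive} in the following sense: $F_N$ is continuous on
\[
\Gamma_N:=(x_0,\infty]^{N-1}\times\R^N,
\]
and where $r_n=\infty$ it is the sum of $F_n$ and $F_{N-n}$, evaluated on the two groups of particles.

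\begin{dfn}\label{conserved}
The sequence $F=(F_N)$ given by a density $f$ is a \emph{conserved quantity} if $F_N$ is a first integral of $H_N$ for every $N$.
\end{dfn}

The potential is bounded below. So by (A1) and conservation of energy, each orbit of $H_N$ exists for all times and stays in a compact subset of $\Gamma_N$.

For a periodic configuration $u$, let $\langle f\rangle(u)$ be the mean of $f(\tau^ju)$ over a period.

\begin{lem}\label{ring}
If $F$ is a conserved quantity, then $\langle f\rangle$ is constant along every spatially periodic solution of~\eqref{motion} with finite gaps.
\end{lem}
\begin{proof}
Let $u(t)$ be such a solution, of period $N$. Let $u^n(t)$ be the motion of the particles $-n,\dots,n$ alone, with the same initial data. When the entries are confined to a compact set, the right-hand sides of~\eqref{motion} are bounded and quasi-local by (A2). For finite gaps they are also Lipschitz in the supremum norm. Hence, on a time interval $|t|\le t_0$ independent of $n$, the entries of all the $u^n(t)$ stay in one compact set.

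Suppose that $j_n\equiv j \pmod N$ and $n-|j_n|\to\infty$. By the Arzel\`a--Ascoli theorem and uniqueness for~\eqref{motion}, $\tau^{j_n}u^n(t)\to\tau^ju(t)$ entrywise. So (D1) gives
\[
\frac{F_{2n+1}(u^n(t))}{2n+1}\longrightarrow\langle f\rangle(u(t)),\qquad |t|\le t_0 .
\]
The left-hand side does not depend on $t$. Since the initial time is arbitrary, the lemma follows.
\end{proof}

We identify a point $v=(r,p)$, $x_0<r<\infty$, with the constant configuration. The restrictions of $f$ and $h$ to such configurations are denoted by $\bar f(r,p)$ and $\bar h(r,p)=p^2/2+\sum_mU(mr)$. Put $e_k:=(e^{\ii kj})_{j\in\mathbb Z}$ and
\[
J(k):=\frac1{\ii}\begin{pmatrix}0&e^{\ii k}-1\\1-e^{-\ii k}&0\end{pmatrix}.
\]
For real $k,\e$ and $\xi,\zeta\in\mathbb C^2$, define
\begin{align*}
M(k)\,\xi&:=J(k)\;d^2f(v)[\,\cdot\,e_{-k},\ \xi e_k],\\
M(k,\e)[\xi,\zeta]&:=J(k+\e)\;d^3f(v)[\,\cdot\,e_{-k-\e},\ \xi e_k,\ \zeta e_\e].
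\end{align*}
Here the differentials are extended complex-multilinearly, and the linear form on $\mathbb C^2$ marked by the dot is read as a column. By (D2), both expressions are continuous in $(k,\e,v)$, and so are the first two $v$-derivatives of $M(k)$. If $\p_\zeta$ is the derivative in $v$ along $\zeta$, then
\begin{equation}\label{soft}
M(k,0)[\xi,\zeta]=\bigl(\p_\zeta M(k)\bigr)\,\xi .
\end{equation}

Let $A(k)$ and $A(k,\e)$ be the same expressions with $h$ in place of $f$. For $0<k<2\pi$ we have
\[
A(k)=J(k)\,\operatorname{diag}\Bigl(\frac{\Omega}{2-2\cos k},\,1\Bigr),
\]
and the eigenvalues of this matrix are $\pm\omega$. By (A2), the series for $\Omega$ may be differentiated termwise twice in $k$ and twice in $r$.

\begin{lem}
If $F$ is a conserved quantity, then for all real $k,\e$
\begin{gather}
A(k)M(k)=M(k)A(k),\label{first}\\
A(k+\e)\,M(k,\e)[\xi,\zeta]+A(k,\e)[M(k)\xi,\zeta]+A(k,\e)[\xi,M(\e)\zeta]=(A\leftrightarrow M).\label{second}
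\end{gather}
\end{lem}
\begin{proof}
The $N$-periodic configurations with finite gaps carry the constant Poisson bracket for which a function $\Phi$ generates the flow
\[
\dot r_j=\frac{\p\Phi}{\p p_{j+1}}-\frac{\p\Phi}{\p p_j},\qquad
\dot p_j=\frac{\p\Phi}{\p r_j}-\frac{\p\Phi}{\p r_{j-1}} .
\]
Let $X$ and $Y$ be the $C^3$ vector fields generated by $N\langle h\rangle$ and $N\langle f\rangle$. The flow of $X$ is~\eqref{motion}, so $X$ and $Y$ commute by Lemma~\ref{ring}. Both vanish at $v$, because the gradients at $v$ do not depend on $j$. For $k,\e\in2\pi\mathbb Z/N$, shift invariance gives
\[
dY(v)[\xi e_k]=\ii\,(M(k)\xi)\,e_k,\qquad d^2Y(v)[\xi e_k,\zeta e_\e]=\ii\,M(k,\e)[\xi,\zeta]\,e_{k+\e},
\]
and likewise for $X$ and $A$. Differentiating the identity $dX[Y]=dY[X]$ once and twice at $v$, we get \eqref{first} and~\eqref{second} for these $k,\e$. As $N$ is arbitrary, they hold for all $k,\e$ by continuity.
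\end{proof}

The dispersionless limit is described by the matrices
\[
A_0:=\lim_{k\to0}\frac{A(k)}k=\begin{pmatrix}0&1\\S&0\end{pmatrix},\qquad
M_0:=\lim_{k\to0}\frac{M(k)}k=\begin{pmatrix}\bar f_{rp}&\bar f_{pp}\\ \bar f_{rr}&\bar f_{rp}\end{pmatrix}.
\]
By~\eqref{first} they commute, that is,
\begin{equation}\label{wave}
\bar f_{rr}=S\,\bar f_{pp}.
\end{equation}
With $a:=\bar f_{pp}$ and $b:=\bar f_{rp}$, we therefore have
\begin{equation}\label{ab}
M_0=aA_0+b,\qquad a_r=b_p,\qquad b_r=S\,a_p .
\end{equation}
Where $S\ne0$, the eigenvalues of $A_0$ are $\lambda_{1,2}=\pm c$ with $c=\sqrt S$, and the eigenvectors are $(1,\lambda_i)^T$. The corresponding eigenvalues of $M_0$ are $\mu_i=a\lambda_i+b$. In the Riemann invariants $R_{1,2}=p\pm\int c\,dr$, the operator $D_i:=\p_r+\lambda_i\p_p$ equals $2\lambda_i\,\p/\p R_i$. If $S<0$, we simply regard $D_i$ as an operator with complex coefficients.

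\section{Proofs of Theorems~\ref{thm1} and~\ref{thm2}}\label{s3}
We first write~\eqref{second} in the Riemann invariants. Let $F$ be a conserved quantity, let $(k,r)$ vary near a regular point, and let $p\in\R$ be arbitrary. Choose a branch of $\omega$. Choose right and left eigenvectors $\xi(k,r)$ and $\ell(k,r)$ of $A(k)$ for this eigenvalue, of class $C^2$ and with $\ell\xi=1$. The eigenvalue is simple, so by~\eqref{first} they are also eigenvectors of $M(k)$, with the eigenvalue
\[
\phi(k,r,p):=\ell\,M(k)\,\xi .
\]
The function $\phi$ and its first two derivatives in $(r,p)$ are continuous.

\begin{lem}\label{key}
The function $\phi$ is differentiable in $k$, and
\begin{gather}
\phi_r=a\,\omega_r+\omega_k\,\phi_p,\qquad \phi_k=b+a\,\omega_k-\sigma\,\phi_p,\label{transport}\\
\K\,\phi_p=0 .\label{product}
\end{gather}
\end{lem}
\begin{proof}
Fix $i\in\{1,2\}$. For small $\e\ne0$, the matrix $A(\e)/\e$ has a simple eigenvalue $\lambda_i(\e)$ tending to $\lambda_i$, with an eigenvector $\zeta_\e$ tending to $(1,\lambda_i)^T$. By~\eqref{first}, $M(\e)\zeta_\e=\e\,\mu_i(\e)\zeta_\e$, where $\mu_i(\e)\to\mu_i$. Take $\xi=\xi(k)$ and $\zeta=\zeta_\e$ in~\eqref{second}, multiply on the left by $\ell(k+\e)$, and divide by $\e$. This gives
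\begin{multline*}
\Bigl(\lambda_i(\e)-\frac{\omega(k+\e)-\omega(k)}\e\Bigr)\,\ell(k+\e)\,M(k,\e)[\xi,\zeta_\e]\\
=\Bigl(\mu_i(\e)-\frac{\phi(k+\e)-\phi(k)}\e\Bigr)\,\ell(k+\e)\,A(k,\e)[\xi,\zeta_\e].
\end{multline*}
Let $\e\to0$. By~\eqref{soft}, the factor after the bracket on the left tends to $\ell\,(D_iM(k))\,\xi=D_i\phi$. The one on the right tends to $D_i\omega=\omega_r$, which is nonzero. Hence $\phi_k$ exists, and
\[
(\lambda_i-\omega_k)(\phi_r+\lambda_i\phi_p)=(a\lambda_i+b-\phi_k)\,\omega_r,\qquad i=1,2 .
\]
Subtracting and adding these two equations, we obtain~\eqref{transport}.

By~\eqref{transport}, $\phi_k$ has continuous derivatives in $r$ and $p$. So $\phi_r$ and $\phi_p$ are differentiable in $k$, and the mixed derivatives agree. Using~\eqref{transport} twice, we find
\begin{align*}
\p_k\phi_r&=a\,\omega_{kr}+\omega_{kk}\,\phi_p+\omega_k\,(b_p+a_p\omega_k-\sigma\phi_{pp}),\\
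\p_r\phi_k&=b_r+a_r\omega_k+a\,\omega_{kr}-\sigma_r\,\phi_p-\sigma\,(a_p\omega_r+\omega_k\phi_{pp}).
\end{align*}
Their difference is $\K\phi_p+\omega_k(b_p-a_r)+Sa_p-b_r$. Together with~\eqref{ab}, this gives~\eqref{product}.
\end{proof}

Equation~\eqref{wave} may change type, so we need a uniqueness statement of Holmgren's kind. Its proof uses the standard cutoff functions built from iterated convolutions \cite[\S1.3]{Ho}.

\begin{lem}\label{unique}
Let $z$ be a $C^2$ solution of $z_{rr}=S(r)z_{pp}$ on $(x_0,\infty)\times\R$. If $z=0$ on $I\times\R$ for an open interval $I$, then $z=0$.
\end{lem}
\begin{proof}
For $\chi\in C_c^\infty(\R)$, put $z[\chi](r):=\int z\chi\,dp$. Then $z[\chi]''=S\,z[\chi'']$, and $z[\chi]=0$ on $I$. Let $I'\subset(x_0,\infty)$ be a compact interval meeting $I$. Integrating $2n$ times, we get
\[
\max_{I'}|z[\chi]|\le\frac{C^{2n}}{(2n)!}\,\max_{I'}\bigl|z[\chi^{(2n)}]\bigr|,\qquad C:=|I'|\max_{I'}\sqrt{|S|}.
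\]
Fix $\Lambda>eC$. Let $\chi_n$ be the convolution of $\chi$ with $2n$ copies of the uniform probability density on $[-\Lambda/2n,\Lambda/2n]$. The supports of the $\chi_n$ lie in one compact set, and
\[
\|\chi_n^{(2n)}\|_{L^1}\le(2n/\Lambda)^{2n}\,\|\chi\|_{L^1}.
\]
Hence $z[\chi_n]=O\bigl((eC/\Lambda)^{2n}\bigr)\to0$ on $I'$. The convolving measure has mean zero and variance $\Lambda^2/6n$, so $\chi_n\to\chi$ uniformly. Thus $z[\chi]=0$ on $I'$.
\end{proof}

\noindent{\it Proof} of Theorem~\ref{thm1}. \quad We begin with (a)$\Rightarrow$(b). Suppose that $\K\neq0$ at a regular point, and let $F$ be any conserved quantity. By~\eqref{product}, $\phi_p=0$ for all nearby $(k,r)$ and all $p$. Differentiating the second equation of~\eqref{transport} in $p$ gives $b_p+a_p\omega_k=0$. The other branch of $\omega$ gives $b_p-a_p\omega_k=0$. Since $\omega_k\ne0$, we get $a_p=b_p=0$. By~\eqref{ab}, $a$ and $b$ then take constant values $a_2$ and $b_0$ on a strip $I\times\R$.

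By~\eqref{wave}, the Hessian of $\bar f-a_2\bar h-b_0rp$ vanishes on the strip. So there
\[
\bar f=a_0+a_1p+a_2\bar h+(a_3+b_0p)\,r
\]
with constant coefficients. Both sides solve~\eqref{wave}, so by Lemma~\ref{unique} they agree everywhere. As $r\to\infty$, we have $\bar f\to F_1(p)$ by (D1), and $\bar h\to p^2/2$. Therefore $a_3=b_0=0$, and $F_1=a_0+a_1p+a_2p^2/2$. So (a) fails.

\medskip
Next we prove (c)$\Rightarrow$(a). Define $L$ by~\eqref{lax} for $j,l\in\mathbb Z$, and write $f=(L^n)_{00}$ as a sum over closed paths. Let the entries of $u$ and of the directions be confined to compact sets. Then $L_{jl}$ and its first four directional derivatives are $O((1+|j-l|)^{-1})$. The sequence $(1+|j|)^{-1}$ is $s$-summable for every $s>1$. By Young's inequality, the sums over paths for $f$ and for these derivatives have a convergent numerical majorant. Paths that cross an infinite gap contribute zero. Hence $f$ is a density. It gives the first integrals $F_N=\tr L^n$, with $F_1=p^n$.

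\medskip
It remains to prove (b)$\Rightarrow$(c). Assume (b).

Suppose first that $U'''=0$ for large $x$. By (A2), $W=0$ for large $x$, and by (A1), $W\not\equiv0$. Let $x_1$ be the right end of the support of $W$. For $r>\max(x_0,x_1/2)$ we have $S=W$ and $\omega=2c\sin(k/2)$, so that
\[
\K=\tfrac12\,c\,(c/c')'\,\sin(k/2)\qquad\text{where }WW'\ne0,\ k\neq\pi .
\]
The set of such $r$ with $WW'\neq0$ is nonempty and bounded. On each of its components, $W'/W$ is a nonzero constant by (b). But then $WW'\ne0$ also at the right endpoint of the component, which is impossible.

So, by (A3), there is a smallest $r_*\ge x_0$ such that $W'$ has no zeros on $(r_*,\infty)$. We shall determine $U$ on this half-line without using (A1). Replacing $U$ by $-U$ multiplies $\K$ by $\pm\ii$, so we may assume $W'<0$ there. Then $W>0$, $c>0$ and $c'<0$ for $r>r_*$.

Introduce the functions
\[
\rho(y):=\Bigl|1-\frac{e^{\ii y}-1}{\ii y}\Bigr|^2=1-\frac{2\sin y}y+\frac{2-2\cos y}{y^2},\qquad
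\theta(y):=\int_0^y\rho(s)\,\frac{ds}s .
\]
On $(0,\infty)$, the ratio $\rho(y)/\min(y^2,1)$ lies between two positive constants, and $\rho\sim y^2/4$ at zero. Hence $\theta$ is increasing, $\theta=O(y^2)$, $\theta\sim y^2/8$ at zero, and $\theta=O(\log y)$ at infinity. Also $y\theta'\le C_0\theta$ for a constant $C_0$, so that
\begin{equation}\label{slow}
\theta(y)\le\theta(\beta y)\le\beta^{C_0}\theta(y),\qquad\beta\ge1 .
\end{equation}
Put
\[
B(k,r):=\sum_{m\ge1}m^2\,W(mr)\,\theta(mk).
\]

\begin{lem}\label{asym}
For all $r_1,r_2>r_*$,
\begin{equation}\label{compare}
\frac{B\bigl(t/\sqrt{c(r_1)},\,r_1\bigr)}{c'(r_1)}\sim\frac{B\bigl(t/\sqrt{c(r_2)},\,r_2\bigr)}{c'(r_2)}\qquad\text{as }t\to0^+ .
\end{equation}
\end{lem}
\begin{proof}
All estimates below are for $k\to0^+$, and are uniform for $r$ in a compact interval containing $r_1$ and $r_2$. By (A2) and dominated convergence, $\Omega\sim Sk^2$, $\Omega_k\sim2Sk$ and $\Omega_r\sim S'k^2$. So the points with small $k$ are regular, and the positive branch satisfies
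\[
\omega\sim ck,\qquad\omega_k\to c,\qquad\omega_r\sim c'k .
\]
Let $Q:=\sum_mm^2W(mr)\rho(mk)$. It is positive and tends to zero. From~\eqref{disp},
\begin{gather*}
Q=S-\frac{\Omega_k}k+\frac\Omega{k^2}=S-\omega_k^2+\Bigl(\omega_k-\frac\omega k\Bigr)^2,\\
\omega_k-\frac\omega k=\frac k\omega\sum_{m\ge1}m^2W(mr)\Bigl[\frac{\sin y}y-\frac{2-2\cos y}{y^2}\Bigr]_{y=mk}.
\end{gather*}
The square bracket is $O(\min(y^2,1))$ and $W>0$, so $\omega_k-\omega/k=O(Q)$. It follows that $S-\omega_k^2\sim Q$ and $\sigma\sim Q/(c'k)$. Therefore the following integral converges, and
\begin{equation}\label{kappa}
\kappa(k,r):=\int_0^k\sigma(s,r)\,ds\sim\frac{B(k,r)}{c'(r)} .
\end{equation}

By (b), $\sigma_r=-\omega_{kk}$. Integrate this over a rectangle $[\delta,k]\times[r_1,r]$, and let $\delta\to0$. We obtain $\kappa_r=c-\omega_k$. On the other hand, $\kappa_k=\sigma=(c-\omega_k)(c+\omega_k)/\omega_r$. Hence $\kappa$ is constant along the solutions of
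\[
\frac{dk}{dr}=-\frac{\omega_r}{c+\omega_k}=-k\,\Bigl(\frac{c'}{2c}+o(1)\Bigr).
\]
For small $t$, the solution with $k(r_1)=t/\sqrt{c(r_1)}$ extends to $r_2$, and $k(r_2)\sim t/\sqrt{c(r_2)}$. Now~\eqref{compare} follows from \eqref{kappa} and~\eqref{slow}.
\end{proof}

\noindent{\it End of the proof} of Theorem~\ref{thm1}. \quad We use M\"obius inversion of lattice sums, a device familiar from inverse problems in physics~\cite{Ch}. For functions on $(r_*,\infty)$, put
\[
(\Sigma_sV)(r):=\sum_{m\ge1}m^s\,V(mr).
\]
If $V=O(r^{-s-1-\delta})$ at infinity for some $\delta>0$, then absolute convergence gives
\begin{equation}\label{mob}
V(r)=\sum_{n\ge1}\mu(n)\,n^s\,(\Sigma_sV)(nr),
\end{equation}
where $\mu$ is the M\"obius function. On exponentially decaying functions the operators $\Sigma_s$ commute and are invertible. If $V'$ also decays exponentially, then $(\Sigma_sV)'=\Sigma_{s+1}V'$. Note that $S=\Sigma_2W$ and $S'=\Sigma_3W'$.

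\smallskip
\emph{Case 1: $\int^\infty x^4W\,dx<\infty$.} Since $W$ decreases, $T:=\Sigma_4W$ is finite. By dominated convergence, $B\sim Tk^2/8$. So~\eqref{compare} says that $T/(cc')$ is constant, that is,
\begin{equation}\label{ST}
S'+2\gamma\,T=0
\end{equation}
for a constant $\gamma>0$. As $T\ge S$, the function $S$ decays exponentially. So do $W\le S$, then $T$, and then $|W'|\le|S'|=2\gamma T$. We can thus write $W=\Sigma_3V$, with $V$ and $V'$ exponentially decaying. Equation~\eqref{ST} becomes
\[
\Sigma_3\Sigma_4\,(V'+2\gamma V)=0 .
\]
Hence $V$ is a multiple of $e^{-2\gamma r}$, and $W$ is a multiple of $\sum_nn^3e^{-2\gamma nr}$. Integrating twice from infinity, we find that $U$ is a multiple of
\[
4\sum_{n\ge1}n\,e^{-2\gamma nr}=\frac1{\sinh^2(\gamma r)} .
\]

\emph{Case 2: $\int^\infty x^4W\,dx=\infty$.} Consider the increasing function
\[
Z(t):=\int_{r_*+1}^\infty x^2\,W(x)\,\theta(tx)\,dx,
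\]
which is finite by (A2). By Fatou's lemma, $Z(t)/t^2\to\infty$ as $t\to0$. We claim that
\begin{equation}\label{riemann}
r^3B(tr,r)=\sum_{m\ge1}r\,(mr)^2\,W(mr)\,\theta(tmr)\sim Z(t).
\end{equation}
Let $I_m$ be the integral of $x^2W(x)\theta(tx)$ over $[mr,(m+1)r]$. By~\eqref{slow} and the monotonicity of $W$, the $m$-th term of the sum, $m\ge2$, lies between
\[
\Bigl(\frac m{m+1}\Bigr)^{2+C_0}I_m\qquad\text{and}\qquad\Bigl(\frac m{m-1}\Bigr)^{2+C_0}I_{m-1}.
\]
Any fixed number of terms, and any bounded part of the integral, contribute $O(t^2)=o(Z(t))$. This proves~\eqref{riemann}.

Put $w(r):=1/(r\sqrt{c(r)})$ and $\nu(r):=-r^3c'(r)$, and write $w_i,\nu_i$ for their values at $r_i$. By \eqref{compare} and~\eqref{riemann},
\[
\lim_{t\to0}\frac{Z(tw_1)}{Z(tw_2)}=\frac{\nu_1}{\nu_2}.
\]
If $w_1=w_2$, then $\nu_1=\nu_2$. If $w_1<w_2$, we apply this limit along $t=(w_1/w_2)^n/w_2$, as in the theory of regular variation. Since $Z$ is monotone, we get
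\[
\lim_{t\to0}\frac{\log Z(t)}{\log t}=\frac{\log(\nu_1/\nu_2)}{\log(w_1/w_2)} .
\]
The left-hand side is nonnegative and does not depend on $r_1,r_2$. Thus $\nu=Cw^s$ with constants $C>0$ and $s\ge0$; if $w$ is constant, this holds with $s=0$. In other words,
\[
-c^{s/2}c'=C\,r^{-3-s}.
\]
Since $c\to0$ at infinity, integration shows that $c$ is a multiple of $r^{-2}$, whatever the value of $s$. So $\Sigma_2W$ is a multiple of $r^{-4}$. By (A2), formula~\eqref{mob} applies, and $W$ is a multiple of $r^{-4}$ too. Hence $U$ is a multiple of $r^{-2}$.

\smallskip
In both cases the original potential is given on $(r_*,\infty)$ by one of the formulae~\eqref{cal}, with $g\neq0$. The third derivatives of these functions have no zeros on $(0,\infty)$. So $r_*=x_0$, by the minimality of $r_*$. Finally, (A1) forces $x_0=0$ and $g>0$. $\hfill\square$

\medskip
To pass from one particle to $N$ particles, we use the following lemma.

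\begin{lem}\label{onebody}
Let $(G_N)$ be an additive sequence of first integrals with $G_1=0$. Then $G_N$ vanishes at the scattering states. It vanishes identically if $U$ is repulsive, or if $G_N$ is real-analytic.
\end{lem}
\begin{proof}
Every orbit is relatively compact in $\Gamma_N$, and $G_N$ is constant on its closure. For a scattering state, the closure contains a point with all gaps infinite. There $G_N=\sum_jG_1(p_j)=0$.

Let $U$ be repulsive, and argue by induction on $N$. We have $\ddot q_1\le0\le\ddot q_N$, so $q_N-q_1$ is a convex function of time. If $p_N\ne p_1$, it is unbounded. The closure of the orbit then contains a point with at least one infinite gap, where $G_N=0$ by additivity and the induction hypothesis. The states with $p_N\neq p_1$ are dense, so $G_N=0$.

For the analytic case it suffices to find a nonempty open set of scattering states, since the phase space is connected. Suppose that initially $r_j>R$ and $p_{j+1}-p_j>2$ for all $j$. As long as $p_{j+1}-p_j\ge1$ for all $j$, the gaps exceed $R+t$. During this time each momentum changes by at most $CN\int_0^\infty(R+t)^{-\alpha-1}dt$, by (A2). For large $R$ this is less than $1/2$. So the inequalities persist for all $t\ge0$, and the state is a scattering state.
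\end{proof}

\noindent{\it Proof} of Theorem~\ref{thm2}. \quad Part I. By Theorem~\ref{thm1}, $F_1=a_0+a_1p+a_2p^2/2$ for some constants. Apply Lemma~\ref{onebody} to $G_N=F_N-a_0N-a_1P_N-a_2H_N$.

Part II. The first statement was shown in the proof of (c)$\Rightarrow$(a). The functions $\tr F_1(L)$ are first integrals. They are additive, because $L$ is continuous on $\Gamma_N$ and is block diagonal when a gap is infinite. The Calogero potentials are repulsive, so Lemma~\ref{onebody} applies to $G_N=F_N-\tr F_1(L)$. $\hfill\square$

\section{Examples}\label{s4}
The Riesz fluid has $U=x^{-\alpha}$ with $\alpha>1$. By Theorem~\ref{thm2}, it has exactly three independent conserved quantities if $\alpha\ne2$. For $\alpha=2$, condition (b) can be checked directly. The series~\eqref{disp} give
\[
S=\frac{\pi^2}{r^4},\qquad\omega=\frac{k(2\pi-k)}{2r^2},\qquad\sigma=-\frac1r,\qquad\K=\frac1{r^2}-\frac1{r^2}=0 .
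\]
Adding a hard core, $U=(x-x_0)^{-2}$ with $x_0>0$, again leaves only three conserved quantities.

The Lennard-Jones potential $U=x^{-12}-x^{-6}$ is analytic and satisfies (A1)--(A3). So its analytic conserved quantities are those in~\eqref{three}. Here
\[
S=156\,\zeta(12)\,r^{-14}-42\,\zeta(6)\,r^{-8},\qquad T=156\,\zeta(10)\,r^{-14}-42\,\zeta(4)\,r^{-8},
\]
where $\zeta$ is the Riemann zeta function. The ratio $T/S'$ is unbounded as $r\to\infty$, so~\eqref{ST} fails.

For a tail decaying this fast, \eqref{ST} can be compared with the criterion of~\cite{Ya}. The comparison is formal and was not used above. Substituting $q_j=\e^{-1}y(\e j)$ and $r=y_x$ in the energy gives the Hamiltonian perturbation
\[
\int\Bigl(\bar h(r,p)-\frac{\e^2}{24}\,T(r)\,r_x^2\Bigr)dx+\cdots .
\]
The coefficient of $\e^2(\p_xR_1)^2$ is $d_{11}=-T/(96S)$, and $\p\lambda_1/\p R_1=S'/(4S)$. The criterion requires
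\[
-\frac{d_{11}}{\p\lambda_1/\p R_1}=\frac{T}{24\,S'}
\]
to depend on $R_1$ alone. Being a function of $r$, it must then be constant, as in~\eqref{ST}.

\end{document}
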